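\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bw}{\bigwedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\btot}{b^{tot}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

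\begin{document}

\title[Borel--Moore homology of determinantal varieties]{Borel--Moore homology of determinantal varieties via Schur complements and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of the formulas of L\H{o}rincz and Raicu for the Borel--Moore Betti numbers of determinantal varieties of general, skew-symmetric and symmetric matrices. Cutting a determinantal variety according to the sign of the real part of one matrix entry gives a recursive upper bound, and the fixed points of a torus show that the bound is attained. The argument needs neither local cohomology nor Cartan's theory of homogeneous spaces. For general and skew-symmetric matrices it also shows that the integral homology is torsion-free.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pragacz and Ratajski \cite[Remark~2.4]{PR} noticed that an affine determinantal variety can have Borel--Moore homology in odd degrees. The singular matrices of a given type were later studied by Damon \cite{Damon}, and the projective determinant hypersurface by Can \cite{Can}. The Betti numbers for all ranks, and for all three classical types of matrices, were found by L\H{o}rincz and Raicu \cite{LR}. Their proof compares two substantial calculations. One gives the cohomology rings of the matrix orbits, by the method of Cartan and Borel (for general matrices see also Zach \cite{Zach}). The other combines the $\mc{D}$-module composition factors of local cohomology with determinantal support, due to Raicu and Weyman \cite{RW} and recently rederived by Perlman \cite{Perlman}, with the de Rham cohomology of each factor \cite{LReuler}.

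The purpose of this note is to prove the theorem of L\H{o}rincz and Raicu without either calculation. Beyond linear algebra and the formal properties of Borel--Moore homology, we use two textbook facts. The first is that the fixed locus of a torus action has total Betti number at most that of the whole space. The second, needed only for symmetric matrices, is the splitting principle.

As in \cite{LR}, we let $X\neq 0$ be one of the following spaces:
\begin{itemize}
\item[(a)] $X=\C^{m\times n}$ with $m\geq n$, the general matrices;
\item[(b)] $X=\bw^2\C^n$, the skew-symmetric matrices;
\item[(c)] $X=\Sym^2\C^n$, the symmetric matrices.
\end{itemize}
For $A\in X$ we let $\rk A$ be the rank of $A$ in cases (a) and (c), and half of the rank in case (b). We put $O_p=\{\rk A=p\}$, so that $\ol{O}_p=\{\rk A\leq p\}$, and $d_X=\dim_\C X$. Coefficients are in $\C$ unless we say otherwise, and we abbreviate
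\[P(V)=\sum_{i\geq 0}\dim H_i^{BM}(V)\cdot q^i,\qquad \btot(V)=P(V)|_{q=1}.\]
The symbol $\binom{a}{b}_q$ denotes a \defi{$q$-binomial coefficient}.

\begin{theorem}[{\cite[Theorem~1.1]{LR}}]\label{thm:main}
Let $\ol{O}_p\subsetneq X$, and in cases (b) and (c) put $m=\lfloor n/2\rfloor$.
\begin{itemize}
\item[(a)] For general matrices,
\[P(\ol{O}_p)=\sum_{s=0}^p q^{2s(m+n-s)+(p-s)(p-s+2)}\cdot\binom{n}{s}_{q^{-2}}\cdot\binom{n-1-s}{p-s}_{q^2}.\]
\item[(b)] For skew-symmetric matrices,
\[P(\ol{O}_p)=\sum_{s=0}^p q^{2s(2n-1-2s)+(p-s)(2p-2s+3)}\cdot\binom{m}{s}_{q^{-4}}\cdot\binom{m-1-s}{p-s}_{q^4}.\]
\item[(c)] For symmetric matrices, with $\epsilon_p=1$ if $p$ is even and $n$ is odd, and $\epsilon_p=0$ otherwise,
\[P(\ol{O}_p)=\sum_{\substack{0\leq s\leq p\\ s\equiv p\ (\mathrm{mod}\ 2)}} q^{s(2n+1-s)+\frac{(p-s)(p-s+3)}{2}}\cdot\binom{m+\epsilon_p}{\lfloor\frac{s}{2}\rfloor}_{q^{-4}}\cdot\binom{\lfloor\frac{n-s-1}{2}\rfloor}{\frac{p-s}{2}}_{q^4}.\]
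\end{itemize}
\end{theorem}

The mechanism of the proof is already visible for the three-dimensional quadric cone.

\begin{example}\label{ex:cone}
Let $X=\C^{2\times 2}$, so that $\ol{O}_1=\{za=uv\}$. The open subset where $\re z>0$ is homeomorphic to $\C^3$, and contributes $q^6$. Its complement has the Borel--Moore homology of a complex line bundle over $\{a\neq 0\}=\C^*$, and contributes $q^2(q+q^2)$. Thus $P(\ol{O}_1)\leq q^3+q^4+q^6$ coefficientwise. On the other hand, conjugation by diagonal unitary matrices fixes the union of two lines $\{za=0,\ u=v=0\}$, which has $P=q+2q^2$. This forces $\btot(\ol{O}_1)\geq 3$, so the upper bound is an equality.
\end{example}

To treat the three cases together, we attach to $X$ an integer $k\geq 1$, two powers $t,x$ of $q$, and closed subsets $\emptyset=Y_{-1}\subset Y_0\subset\cdots\subset Y_k=X$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
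\begin{array}{c|c|c|c|c}
X & k & t & x & Y_r\\ \hline
\C^{m\times n} & n & q^2 & q^{2m} & \{\rk A\leq r\}\\
\bw^2\C^n & \lfloor n/2\rfloor & q^4 & q^{4\lceil n/2\rceil-2} & \{\rk A\leq r\}\\
\Sym^2\C^n & \lceil n/2\rceil & q^4 & q^{4\lfloor n/2\rfloor+2} & \{\rk A\leq 2r\}
\end{array}
\end{equation}
In each row $x^k=q^{2d_X}$. For $0\leq r\leq k$ we define
\begin{equation}\label{eq:FG}
F_r=\sum_{s=0}^r x^s q^{r-s}\,t^{\binom{r-s+1}{2}}\binom{k}{s}_t\binom{k-1-s}{r-s}_t,
\qquad
G_r=\binom{k}{r}_t\,\prod_{i=0}^{r-1}(x+qt^i).
\end{equation}
We will prove Theorem~\ref{thm:main} in the following form (the translation is in Section~\ref{subsec:qbin}).

\begin{theorem}\label{thm:uniform}
In all three cases, and for $0\leq r\leq k$, we have
\[P(Y_r)=F_r\qquad\text{and}\qquad P(Y_r\setminus Y_{r-1})=G_r,\]
and the maps $H^{BM}_i(Y_{r-1})\to H^{BM}_i(Y_r)$ are zero. Moreover, if $p<n$ is odd then
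\begin{equation}\label{eq:odd}
P(\ol{O}_p\subset\Sym^2\C^n)=q^{2n}\cdot P(\ol{O}_{p-1}\subset\Sym^2\C^{n-1}).
\end{equation}
\end{theorem}

In cases (a) and (b) we have $Y_r\setminus Y_{r-1}=O_r$, so the Betti numbers of the orbits, which are an input in \cite{LR}, come out as a by-product. In these two cases we also show that $H_*^{BM}(\ol{O}_p,\mathbb{Z})$ is torsion-free. Local cohomology enters only in the last section, where we recall how the degeneration of the \v{C}ech--de Rham spectral sequence follows from the Betti numbers. We do not revisit the cohomology rings or the Hodge numbers computed in \cite{LR}.

\medskip

\noindent{\bf Proof strategy.} The argument has three steps.
\begin{enumerate}
\item The fixed points of a torus on $Y_r\setminus Y_{r-1}$ form $\binom{k}{r}$ copies of $(\C^*)^r$. This reduces the calculation of $P(Y_r)$ to the inequalities $P(Y_r)\leq F_r$.
\item We choose a matrix entry $z$. Where $\re z>0$, the Schur complement lowers both the size and the rank of the matrix. Where $\re z\leq 0$, everything cancels except for a real vector bundle over an orbit of smaller matrices.
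\item For general and skew-symmetric matrices this bundle is orientable, and the inequalities follow by induction. For symmetric matrices its homology is either zero or a shift of that of a skew-symmetric orbit, and the same induction applies.
\end{enumerate}
The idea of trapping total Betti numbers between two bounds is taken from \cite{LR}; our bounds come from different sources. Tracking the rank as a row and a column are added is a classical way to count matrices over finite fields \cite{MacW}, and numerical coincidences between the symmetric and skew-symmetric cases are familiar in that setting \cite{LLMPSZ}. Discarding closed half-planes is the standard device behind the Fourier--Sato transform \cite[Section~3.7]{KS}.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects the background material. Steps (1) and (2) occupy Section~\ref{sec:bounds}. Step (3) is carried out in Section~\ref{sec:general-skew} for general and skew-symmetric matrices, and in Section~\ref{sec:sym} for symmetric matrices. Section~\ref{sec:CdR} concerns the spectral sequence.

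\section{Preliminaries}\label{sec:prelim}

Inequalities between polynomials are meant coefficientwise.

\subsection{Borel--Moore homology}\label{subsec:BM}

The facts in this subsection hold with coefficients in any field. If $Z\subset V$ is closed with complement $U$, the long exact sequence
\[\cdots\lra H_i^{BM}(Z)\lra H_i^{BM}(V)\lra H_i^{BM}(U)\lra H_{i-1}^{BM}(Z)\lra\cdots\]
gives
\begin{align}
P(V)&\leq P(Z)+P(U),\label{eq:les1}\\
P(U)&\leq P(V)+q\cdot P(Z).\label{eq:les2}
\end{align}
Equality holds in \eqref{eq:les1} if $P(Z)=0$ or $P(U)=0$. It holds in \eqref{eq:les2} exactly when all the maps $H_i^{BM}(Z)\to H_i^{BM}(V)$ vanish.

Passing to an oriented real vector bundle of rank $e$ multiplies $P$ by $q^e$. The closed half-plane $\HH=\{z\in\C:\re z\leq 0\}\cong\R\times[0,\infty)$ has no Borel--Moore homology, and hence neither does any product $\HH\times V$.

\begin{lemma}\label{lem:quadric}
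Let $E$ be a complex vector bundle of rank $e$ over a manifold, with a nondegenerate quadratic form $Q$. There is a splitting $E=E_+\oplus E_-$ into real subbundles of rank $e$ such that
\[P(\{y\in E:\re Q(y)\leq 0\})=P(E_-).\]
Moreover, any real $e$-dimensional subspace of a fiber of $E$ on which $\re Q\leq 0$ projects isomorphically onto the fiber of $E_-$.
\end{lemma}

\begin{proof}
Choose a Euclidean metric on $E$, and let $E_+$ and $E_-$ be the sums of the positive and of the negative eigenspaces of $\re Q$. They have equal rank because $Q(iy)=-Q(y)$. In the norms defined by $\pm\re Q$ on $E_\pm$, the set $\{\re Q\leq 0\}$ is $\{|y_+|\leq|y_-|\}$. Scaling $y_+$ to zero is therefore a proper deformation retraction of this set onto $E_-$. Finally, a subspace on which $\re Q\leq 0$ meets $E_+$ only in $0$.
\end{proof}

\subsection{Torus actions}\label{subsec:tori}

Suppose that a compact torus $T$ acts linearly on $\C^N$ and preserves a locally closed subvariety $V$. Then
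\begin{equation}\label{eq:fixed}
\btot(V^T)\leq\btot(V).
\end{equation}
This is the classical inequality $\dim H^*(K^T)\leq\dim H^*(K)$, for a torus acting on a compact polyhedron $K$ with finitely many isotropy groups \cite[Chapter~IV]{Borel}, \cite[Chapter~IV, \S1]{Hsiang}, applied to the one-point compactification of $V$.

Next, let $\Gamma$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$, and let $R=H^*(BT)$ be the polynomial ring on the characters of $T$, placed in degree two. For a principal $\Gamma$-bundle $M\to M/\Gamma$, the \defi{splitting principle} states that
\begin{equation}\label{eq:splitting}
H^*(M/\Gamma)=H^*(M/T)^W,\qquad H^*(M/T)=R\otimes_{R^W}H^*(M/\Gamma),
\end{equation}
the second identification being $W$-equivariant. See \cite[Proposition~1]{Brion}, applied to a maximal compact subgroup of $\Gamma$.

\subsection{Identities for $q$-binomial coefficients}\label{subsec:qbin}

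We set $\binom{a}{0}_t=1$ for $a\geq -1$, and $\binom{a}{b}_t=0$ if $b<0$ or $0\leq a<b$. Then $F_0=1$ and $F_k=x^k$, and we put $F_{-1}=0$. We will use the Pascal rules
\begin{equation}\label{eq:pascal}
\binom{a}{b}_t=t^b\binom{a-1}{b}_t+\binom{a-1}{b-1}_t=\binom{a-1}{b}_t+t^{a-b}\binom{a-1}{b-1}_t\qquad(0\leq b\leq a).
\end{equation}

\begin{lemma}\label{lem:identities}
Let $F'_r,G'_r$ be the expressions \eqref{eq:FG} with $(k,x)$ replaced by $(k-1,x/t)$. Then
\begin{align}
F_r+qF_{r-1}&=G_r && (0\leq r\leq k),\label{eq:id1}\\
xt^{k-1}F'_{r-1}+t^rG'_r&=F_r && (0\leq r<k).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Treat $q,t,x$ as independent variables. For $s+j=r$, the coefficient of $x^sq^j$ in $F_r+qF_{r-1}$ is
\[t^{\binom{j}{2}}\binom{k}{s}_t\left[t^j\binom{k-1-s}{j}_t+\binom{k-1-s}{j-1}_t\right]
=t^{\binom{j}{2}}\binom{k}{s}_t\binom{k-s}{j}_t=t^{\binom{j}{2}}\binom{k}{r}_t\binom{r}{j}_t.\]
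By the $q$-binomial theorem this is also its coefficient in $G_r$, which proves \eqref{eq:id1}.

Let $L_r$ be the left side of \eqref{eq:id2}. As $L_0=1$, it is enough to check that $L_r+qL_{r-1}=G_r$ for $0<r<k$. Put $\Pi=\prod_{i=1}^{r-1}(x+qt^i)$. Using \eqref{eq:id1} for $F'$, and then both rules \eqref{eq:pascal}, we get
\begin{align*}
L_r+qL_{r-1}&=(xt^{k-1}+qt^{r-1})\,G'_{r-1}+t^rG'_r\\
&=\Pi\cdot\left[(xt^{k-r}+q)\binom{k-1}{r-1}_t+(x+qt^r)\binom{k-1}{r}_t\right]
=\Pi\cdot(x+q)\binom{k}{r}_t=G_r.\qedhere
\end{align*}
\end{proof}

To see that Theorem~\ref{thm:uniform} implies Theorem~\ref{thm:main}, substitute
\[x^s\binom{k}{s}_t=(xt^{k-s})^s\binom{k}{s}_{t^{-1}}\]
in $F_r$. In the three rows of \eqref{eq:table}, $xt^k$ equals $q^{2(m+n)}$, $q^{4n-2}$ and $q^{4n+2}$ respectively, while $q^jt^{\binom{j+1}{2}}$ equals $q^{j(j+2)}$ if $t=q^2$ and $q^{j(2j+3)}$ if $t=q^4$. This gives (a) and (b). It also gives (c) for $p=2r$, after renaming $2s$ as $s$. For odd $p$, use \eqref{eq:odd} and replace $(n,p,s)$ by $(n-1,p-1,s-1)$ in the even formula. This leaves $n-s$ and $p-s$ unchanged, and we have $\lceil(n-1)/2\rceil=m$ and $2n+(s-1)(2n-s)=s(2n+1-s)$.

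\section{Lower and upper bounds}\label{sec:bounds}

\subsection{Fixed points}

We first show that only an upper bound needs to be proved.

\begin{proposition}\label{prop:squeeze}
Suppose that $P(Y_r)\leq F_r$ for all $0\leq r\leq k$. Then for all such $r$ we have $P(Y_r)=F_r$ and $P(Y_r\setminus Y_{r-1})=G_r$, and the maps $H_i^{BM}(Y_{r-1})\to H_i^{BM}(Y_r)$ vanish.
\end{proposition}

\begin{proof}
In case (a), let $T=(S^1)^m$ act on matrix entries by $a_{ij}\mapsto\lambda_i\lambda_j^{-1}a_{ij}$. The fixed matrices are the diagonal ones. In cases (b) and (c), let $T\subset(S^1)^n$ be the torus defined by $\lambda_i\lambda_{n+1-i}=1$ for all $i$, together with $\lambda_{(n+1)/2}=1$ if $n$ is odd, and let it act by $a_{ij}\mapsto\lambda_i\lambda_ja_{ij}$. The fixed matrices are the antidiagonal ones.

In every case $T$ preserves the rank, and $X^T=\C^k$, with coordinates $a_{ii}$ or $a_{i,n+1-i}$ for $1\leq i\leq k$. A point of $X^T$ lies in $U_r=Y_r\setminus Y_{r-1}$ if and only if exactly $r$ of its coordinates are nonzero. (In case (c) such a point has rank $2r$, or $2r-1$ if there is a nonzero central entry.) Hence $U_r^T$ is a disjoint union of $\binom{k}{r}$ copies of $(\C^*)^r$, and \eqref{eq:fixed} gives
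\[\btot(U_r)\geq 2^r\binom{k}{r}=G_r|_{q=1}.\]
On the other hand, \eqref{eq:les2} and \eqref{eq:id1} give
\[P(U_r)\leq P(Y_r)+q\cdot P(Y_{r-1})\leq F_r+qF_{r-1}=G_r.\]
Both inequalities in this chain must therefore be equalities, and the conclusions follow.
\end{proof}

\subsection{Cutting along a real hyperplane}

Assume that $p>0$ and $\ol{O}_p\subsetneq X$. We write a matrix $A\in X$ in block form as
\[A=\begin{pmatrix} z & u^\top\\ v & A'\end{pmatrix}\ \text{ in cases (a), (c)},\qquad
A=\begin{pmatrix} 0 & z & u^\top\\ -z & 0 & -v^\top\\ -u & v & A'\end{pmatrix}\ \text{ in case (b)}.\]
Here $z\in\C$, and $u,v$ are column vectors, with $u=v$ in case (c). The block $A'$ lies in
\[X'=\C^{(m-1)\times(n-1)},\qquad \textstyle\bw^2\C^{n-2},\qquad \Sym^2\C^{n-1}\]
respectively, and we write $O'_p$ for the orbits in $X'$.

Let $E$ be the set of triples $y=(u,v,A')$ such that $A'\in O'_p$ and
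\begin{equation}\label{eq:span}
u^\top=\alpha^\top A',\qquad v=A'\gamma\qquad\text{for some vectors }\alpha,\gamma,
\end{equation}
again with $u=v$ in case (c). This is a complex vector bundle over $O'_p$, of rank $2p$, $4p$ and $p$ respectively. The number
\[Q(y)=\alpha^\top A'\gamma=u^\top\gamma=\alpha^\top v\]
does not depend on the choice of $\alpha$ and $\gamma$, and defines a perfect pairing between the row space and the column space of $A'$. Thus $Q$ is a nondegenerate quadratic form on $E$. Let $E_-\subset E$ be the real subbundle given by Lemma~\ref{lem:quadric}.

\begin{proposition}\label{prop:cut}
With coefficients in any field, we have
\[P(\ol{O}_p)\leq q^{2(d_X-d_{X'})}\cdot P(\ol{O}'_{p-1})+P(E_-),\]
with equality if $P(E_-)=0$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:les1} to the open set $U=\ol{O}_p\cap\{\re z>0\}$ and its complement $Z=\ol{O}_p\cap\{z\in\HH\}$.

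When $z\neq 0$, the Schur complement $B\in X'$ is defined by $B=A'-vu^\top/z$ in cases (a) and (c), and by $B=A'-(vu^\top-uv^\top)/z$ in case (b). It satisfies $\rk A=\rk B+1$. Therefore $A\mapsto(z,u,v,B)$ identifies $U$ with the product of $\ol{O}'_{p-1}$ and a space homeomorphic to $\C^{d_X-d_{X'}}$. This accounts for the first term.

To study $Z$, fix an arbitrary triple $y=(u,v,A')$ and let $z$ vary. In case (b), each row operation below is accompanied by the matching column operation, and vice versa.
\begin{itemize}
\item Suppose that $v$ is not in the column space of $A'$. Choose $c$ with $c^\top A'=0$ and $c^\top v=1$, and use $c$ to form a linear combination of the rows of $A$ passing through $A'$. Adding multiples of it to the first row changes $z$ arbitrarily and leaves $y$ unchanged. Hence $\rk A$ does not depend on $z$. The same holds, using columns, if $u^\top$ is not in the row space of $A'$.
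\item Otherwise \eqref{eq:span} holds, and row and column operations replace $(z,u,v)$ by $(z-\alpha^\top A'\gamma,0,0)$. Hence $\rk A=\rk A'$ if $z=\alpha^\top A'\gamma$, and $\rk A=\rk A'+1$ for every other $z$.
\end{itemize}
It follows that the set $\{z\in\C:\rk A\leq p\}$ is the single point $Q(y)$ if $y\in E$, and is either empty or all of $\C$ if $y\notin E$.

The triples $y$ for which this set is all of $\C$ form a closed set $S$. So $\HH\times S$ is closed in $Z$, and its complement is the graph of $Q$ over $\{y\in E:\re Q(y)\leq 0\}$. Since $P(\HH\times S)=0$, Lemma~\ref{lem:quadric} gives $P(Z)=P(E_-)$.
\end{proof}

\section{The case of general and skew-symmetric matrices}\label{sec:general-skew}

In this section $X=\C^{m\times n}$ or $X=\bw^2\C^n$, so that $Y_r=\ol{O}_r$. Together with Proposition~\ref{prop:squeeze}, the next result proves Theorem~\ref{thm:uniform} in these two cases.

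\begin{theorem}\label{thm:general-skew}
With coefficients in any field, $P(\ol{O}_r)\leq F_r$ for $0\leq r\leq k$.
\end{theorem}

\begin{proof}
We use induction on $k$. For $r=0$ and $r=k$ the variety is a point or all of $X$, and the claim holds since $F_0=1$ and $F_k=x^k=q^{2d_X}$. Let $0<r<k$, and apply Proposition~\ref{prop:cut} with $p=r$.

The complex subbundle $\{v=0\}\subset E$ has half the rank of $E$, and $Q$ vanishes on it. By Lemma~\ref{lem:quadric} it is isomorphic to $E_-$ as a real bundle. So $E_-$ is orientable, of rank $2r$ in case (a) and $4r$ in case (b), and
\[P(E_-)=t^r\cdot P(O'_r).\]
The parameters \eqref{eq:table} of $X'$ are $(k-1,t,x/t)$, so $q^{2(d_X-d_{X'})}=xt^{k-1}$. By induction, \eqref{eq:les2} and \eqref{eq:id1}, we have $P(\ol{O}'_{r-1})\leq F'_{r-1}$ and $P(O'_r)\leq F'_r+qF'_{r-1}=G'_r$. Hence, by \eqref{eq:id2},
\[P(\ol{O}_r)\leq xt^{k-1}F'_{r-1}+t^rG'_r=F_r.\qedhere\]
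\end{proof}

\begin{corollary}\label{cor:torsion}
For general and skew-symmetric matrices, $H_*^{BM}(\ol{O}_p,\mathbb{Z})$ is torsion-free.
\end{corollary}

\begin{proof}
The Betti numbers over any field are bounded by the coefficients of $F_p$, which are the Betti numbers over $\C$. The claim follows from the universal coefficient theorem.
\end{proof}

\section{The case of symmetric matrices}\label{sec:sym}

In this section $X=\Sym^2\C^n$. The bundle $E_-$ of Section~\ref{sec:bounds} is now non-orientable, and its homology depends on the parity of $p$.

\begin{proposition}\label{prop:twisted}
Let $0<p<n$. If $p$ is odd then $P(E_-)=0$. If $p=2r$ then
\[P(E_-)=q^{4r}\cdot P(\Lambda),\]
where $\Lambda\subset\bw^2\C^{n-1}$ is the set of skew-symmetric matrices of rank $2r$.
\end{proposition}

\begin{proof}
All classical groups below are complex. Let $M$ be the set of $(n-1)\times p$ matrices of rank $p$. The map $g\mapsto gg^\top$ identifies $M/\Or(p)$ with $O'_p$. The fiber of $E$ over $gg^\top$ is $g(\C^p)$, and $Q(g\eta)=\eta^\top\eta$. So $\re Q$ is negative on the oriented subspace $g(i\R^p)$, and by Lemma~\ref{lem:quadric} each $g$ determines an orientation of the fiber of $E_-$. This orientation varies continuously with $g$. It is therefore preserved by the connected group $\SO(p)$, and it is reversed by $\diag(-1,1,\dots,1)$. Thus $M/\SO(p)\to O'_p$ is the orientation cover of $E_-$.

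Let $H^*_-$ be the $(-1)$-eigenspace of the deck involution on $H^*(M/\SO(p))$, and let $d=\dim_\C O'_p$. Poincar\'e duality on the manifold $E_-$ gives
\begin{equation}\label{eq:PD}
H_i^{BM}(E_-)\cong H_-^{2d+p-i}.
\end{equation}

If $p$ is odd, the deck involution is induced by $g\mapsto -g$. It is homotopic to the identity through the maps $g\mapsto e^{i\theta}g$, so $H^*_-=0$.

Now let $p=2r$, and let $J$ be the block diagonal matrix with $r$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its stabilizer is $\Sp(2r)$, and $g\mapsto gJg^\top$ identifies $M/\Sp(2r)$ with $\Lambda$. The block diagonal subgroup $T=\SO(2)^r$ is a maximal torus of both $\SO(2r)$ and $\Sp(2r)$. Its weights $\pm\xi_1,\dots,\pm\xi_r$ on $\C^{2r}$ are distinct, so its centralizer in $\GL(2r)$ is connected and acts trivially on $H^*(M/T)$. The normalizer of $T$ in $\GL(2r)$ therefore acts on $H^*(M/T)$ through the group $W$ of signed permutations of $\xi_1,\dots,\xi_r$.

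The Weyl group of $\Sp(2r)$ is $W$, and that of $\SO(2r)$ is the subgroup $W_0$ of elements with an even number of sign changes. The deck involution is induced by $\diag(-1,1,\dots,1)$, which acts as $\xi_1\mapsto-\xi_1$. For $R=\C[\xi_1,\dots,\xi_r]$ we have $R^{W_0}=R^W\oplus\xi_1\cdots\xi_r\cdot R^W$. Applying \eqref{eq:splitting} first to $\SO(2r)$ and then to $\Sp(2r)$, we obtain
\[H^*(M/\SO(2r))=H^*(M/T)^{W_0}=R^{W_0}\otimes_{R^W}H^*(\Lambda)=H^*(\Lambda)\ \oplus\ \xi_1\cdots\xi_r\cdot H^*(\Lambda).\]
The second summand is $H^*_-$, so $H^j_-\cong H^{j-2r}(\Lambda)$. Since $\dim\Sp(2r)-\dim\Or(2r)=2r$, we have $\dim_\C\Lambda=d-2r$. Now \eqref{eq:PD} and Poincar\'e duality on $\Lambda$ give
\[H_i^{BM}(E_-)\cong H^{2d-i}(\Lambda)\cong H^{BM}_{i-4r}(\Lambda).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} for symmetric matrices]
For odd $p$, Propositions~\ref{prop:cut} and~\ref{prop:twisted} give \eqref{eq:odd}, because $d_X-d_{X'}=n$.

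By Proposition~\ref{prop:squeeze}, it remains to show that $P(Y_r)\leq F_r$. We use induction on $k$. The cases $r=0$ and $r=k$ are clear as before, so let $0<r<k$. Then $0<2r<n$, and Propositions~\ref{prop:cut} and~\ref{prop:twisted} apply with $p=2r$. Combining them with \eqref{eq:odd} for $\ol{O}'_{2r-1}\subset\Sym^2\C^{n-1}$, we get
\[P(Y_r)\leq q^{4n-2}\cdot P(\ol{O}_{2r-2}\subset\Sym^2\C^{n-2})+q^{4r}\cdot P(\Lambda).\]
Both $\Sym^2\C^{n-2}$ and $\bw^2\C^{n-1}$ have parameters $(k-1,t,x/t)$ in \eqref{eq:table}. So the first polynomial on the right is at most $F'_{r-1}$ by induction, and $P(\Lambda)=G'_r$ by the skew-symmetric case. Since $q^{4n-2}=xt^{k-1}$ and $q^{4r}=t^r$, the identity \eqref{eq:id2} gives
\[P(Y_r)\leq xt^{k-1}F'_{r-1}+t^rG'_r=F_r.\qedhere\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:uniform} and~\ref{thm:main}.

\section{The \v{C}ech--de Rham spectral sequence}\label{sec:CdR}

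Nothing above depends on this section. Fix $\ol{O}_p\subsetneq X$. By \cite[Proposition~4.2 and Theorem~3.1(7)]{HP} there is a spectral sequence
\begin{equation}\label{eq:CdR}
E_2^{ij}=H^i_{dR}\big(H^j_{\ol{O}_p}(\mc{O}_X)\big)\Longrightarrow H^{BM}_{2d_X-i-j}(\ol{O}_p),
\end{equation}
and the \defi{\v{C}ech--de Rham numbers} of $\ol{O}_p$ are $\rho_{i,j}=\dim E_2^{d_X-i,\,d_X-j}$. L\H{o}rincz and Raicu also determine these numbers. For completeness we deduce their result from Theorem~\ref{thm:main}, by their dimension count and with the same two inputs from earlier work.

In cases (a), (b) and (c) respectively, we now set
\[(\beta,k,r)=(2,n,p),\qquad(4,m,p),\qquad(4,m+\epsilon_p,\lfloor p/2\rfloor).\]
For $0\leq s\leq r$, consider the orbit $O_s$ in cases (a) and (b), and the orbit $O_{p-2(r-s)}$ in case (c). Let $d_s$ be its dimension, and let $D_s$ be the simple $\mc{D}_X$-module attached to the trivial local system on it. Put
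\[I_s(q)=q^{d_s}\binom{k}{s}_{q^{-\beta}},\qquad
C_s(w)=w^{d_s+r-s+\beta\binom{r-s+1}{2}}\binom{k-1-s}{r-s}_{w^\beta}.\]
The two inputs are \cite[(1.3)--(1.5)]{RW} and \cite[Theorems~4.1, 5.1 and~6.1]{LReuler}. After reindexing by $d_X$, they state that
\begin{equation}\label{eq:inputs}
\sum_j\big[H^{d_X-j}_{\ol{O}_p}(\mc{O}_X)\big]\cdot w^j=\sum_{s=0}^r[D_s]\cdot C_s(w),\qquad
\sum_i\dim H^{d_X-i}_{dR}(D_s)\cdot q^i=I_s(q),
\end{equation}
where the brackets denote classes in the Grothendieck group of holonomic $\mc{D}_X$-modules.

\begin{corollary}[\cite{LR}]\label{cor:CdR}
The spectral sequence \eqref{eq:CdR} degenerates at $E_2$, and
\[\sum_{i,j}\rho_{i,j}\cdot q^iw^j=\sum_{s=0}^r I_s(q)\cdot C_s(w).\]
\end{corollary}

\begin{proof}
The dimension of de Rham cohomology is subadditive in short exact sequences, so \eqref{eq:inputs} shows that the left side is at most the right side. At $q=w=1$ the right side equals $\sum_s\binom{k}{s}\binom{k-1-s}{r-s}$, which is $\btot(\ol{O}_p)$ by Theorem~\ref{thm:main}. By \eqref{eq:CdR} we also have $\btot(\ol{O}_p)\leq\sum_{i,j}\rho_{i,j}$, with equality only if the spectral sequence degenerates at $E_2$. Hence both inequalities are equalities.
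\end{proof}

\end{document}
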